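# Duration and height of the plateau of statistical moments in synchronous collisions of Korteweg – de Vries solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations show that a synchronous collision of many Korteweg – de Vries solitons holds the $p$-th statistical moment for a long time near the fraction $p/2^{p-1}$ of its value for free solitons. A necessary and sufficient condition for this effect is proved for a general distribution of amplitudes and every real $p>2$. For amplitudes $1,d^{-1},\dots,d^{1-N}$ with $d\to1$, the effect requires $N\ln d\to\infty$, and the plateau ends sharply at $|t|\approx1.62/\ln d$. The wave profile on the plateau is found explicitly. The leading correction to the moments is of order $(\ln d)^2$, and it is obtained as a function of time with a remainder estimate.

## 1. Introduction

Wave fields dominated by solitons have non-Gaussian statistics. For the Korteweg – de Vries (KdV) equation the soliton amplitudes fix the first two moments of the field. The higher moments depend on how the solitons overlap, and are therefore studied on model collisions. The simplest one, with two solitons, lowers the skewness and the kurtosis [1].

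Tarasova and Slunyaev [2] computed synchronous collisions of up to 50 solitons with amplitudes $A_j=d^{1-j}$. For $d$ close to 1 the moments of orders 3 to 7 dropped almost to $3/4$, $1/2$, $5/16$, $3/16$, $7/64$ of their free values, and their time dependence showed a wide plateau. The general formula $n/2^{n-1}$ was given in [3] and checked there for the $\operatorname{sech}^2$ profile at $t=0$. For other collisions both papers assume that the derivatives of the field are negligible. They do not determine when this is true, how long it lasts, or how large the error is.

Two other lines of work are relevant. Lax and Levermore [4] built multisoliton ensembles from the WKB data of a given hump. They proved that these converge strongly to the solution of the Hopf equation until it breaks, after which oscillations appear. The even reflectionless potential with an infinite geometric spectrum is the self-similar potential of Shabat and Spiridonov [5, 6], and its $\tau$-function is the partition function of a spin chain [7].

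In the present paper the three questions are answered. Theorem 1 is a criterion for the value $p/2^{p-1}$ to be reached at a given time. Its sufficiency part adapts the method of [4] to exactly synchronous phases. Its converse part is new, to my knowledge, and shows that a single moment at a single instant determines the whole profile. Theorem 2 gives the correction to the moments on the plateau. It rests on an energy estimate for Shabat's equation that is uniform as $d\to1$.

The paper is organized as follows. Properties of the solutions that are uniform in the number of solitons are collected in Sec. 2. The two theorems are proved in Sec. 3 and summarized in Sec. 4. The Appendix contains the analysis of Shabat's equation.

## 2. Exact solutions of the KdV equation with a large number of solitons

### 2.1. The spin representation of synchronous collisions

We consider
$$u_t+6uu_x+u_{xxx}=0 \tag{1}$$
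and solitons with amplitudes $2k_j^2$, where $1\ge k_1>\dots>k_N>0$. The synchronous solution has the phases $\xi_j=k_jx-4k_j^3t$. It is generated by the Wronskian of the functions $\cosh\xi_j$ ($N-j$ even) and $\sinh\xi_j$ ($N-j$ odd) [8]. Expanding the Wronskian in exponentials and dropping a constant factor gives
$$u=w_x,\qquad w=2\partial_x\ln\tau,\qquad \tau=\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\sum_j\sigma_j\xi_j-\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big), \tag{2}$$
where
$$J_{ij}=J(k_i,k_j),\qquad J(k,s)=\tfrac12\ln\frac{k+s}{|k-s|}=\operatorname{artanh}e^{-|\ln k-\ln s|}.$$
As in [7], the terms of $\tau$ define a probability distribution of spins $\sigma_j$. With $m_j=\mathbb E\sigma_j$ we have $w=2\sum k_jm_j$.

Let $\psi_j$ be the normalized eigenfunction of $-\partial_x^2-u$ with eigenvalue $-k_j^2$. Let $G(x;k)$ be the diagonal of the kernel of $(-\partial_x^2-u+k^2)^{-1}$. The next lemma collects essentially classical facts.

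**Lemma 1.** *The following hold, also when arbitrary constants are added to the phases.*

*(a) $\partial_xm_j=2\psi_j^2$, and $\operatorname{Cov}(\sigma_i,\sigma_j)\le0$ for $i\ne j$.*

*(b) $2kG=1+\sum_j 2k_j\psi_j^2/(k^2-k_j^2)$, and $\sum_j2\psi_j^2/k_j\le1$.*

*(c) $0<u\le2$ and $|\partial_x^lu|\le C_lu$, where $C_l$ depends only on $l$.*

*Proof.* (a) Put $e_j^2=2k_j\exp(-2\xi_j+2\sum_{i\ne j}J_{ij})$ and $\Gamma_{ij}=e_ie_j/(k_i+k_j)$. Cauchy's determinant formula gives $\tau=\mathrm{const}\cdot e^{\sum\xi_j}\det(I+\Gamma)$. With $K=(I+\Gamma)^{-1}$, the eigenfunctions are the components of $Ke$ [9], so $\partial_xK_{ij}=\psi_i\psi_j$. Differentiating $\ln\tau$ in the phases gives $m_j=2K_{jj}-1$ and $\operatorname{Cov}(\sigma_i,\sigma_j)=-4K_{ij}^2$.

(b) The Darboux transformation gives the Jost solutions $e^{\pm kx}P(\pm k)$, where $P(k)=\mathbb E\prod_j(k-\sigma_jk_j)$. Hence $2kG=P(k)P(-k)/\prod_j(k_j^2-k^2)$. This rational function of $k^2$ tends to 1 at infinity, and its residues follow from the spectral theorem. This proves the formula. The value at $k=0$ is nonnegative, which is the inequality.

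(c) By (a) and (b), $u=4\sum k_j\psi_j^2\le2$. Integrating the identity
$$\Big[\sum k_j\big(\psi_j'^2+(u-k_j^2)\psi_j^2\big)\Big]_x=\tfrac14uu_x$$
gives $\sum k_j\psi_j'^2=\sum k_j^3\psi_j^2-u^2/8\le u/4$. So every sum of $\psi_j^2$, $\psi_j\psi_j'$ or $\psi_j'^2$ with weights $k_j^{2r+1}$, $r\ge0$, is bounded by $u/4$. The derivative of such a sum is a combination of such sums with coefficients linear in $u$. The claim follows by induction. ∎

### 2.2. The limit of an infinite number of solitons

It is convenient to normalize the geometric progression as
$$k_j=e^{-(j-1/2)\varepsilon},\qquad \varepsilon=\tfrac12\ln d. \tag{3}$$
The solution of [2], which has $A_1=1$, is then $\kappa^2u(\kappa x,\kappa^3t)$ with $\kappa=2^{-1/2}d^{1/4}$. Infinite-soliton limits are known to exist [10], but we need a rate that is uniform in $x$ and $t$.

**Lemma 2.** *For the spectrum (3) and $N'>N$, one has $|w_{N'}-w_N|\le5k_N/\varepsilon$ for all $x,t$.*

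*Proof.* Condition on the spins with $j>N$. Then $w_{N'}$ is a convex combination of the quantities
$$2\sum_{j>N}\sigma_jk_j+w_N(\xi+\delta),\qquad \delta_i=-\sum_{j>N}J_{ij}\sigma_j .$$
The first term is at most $2k_N/\varepsilon$ in modulus. Since $\partial w_N/\partial\xi_i=2\partial_xm_i=4\psi_i^2$, Lemma 1(b) gives $|w_N(\xi+\delta)-w_N(\xi)|\le2\max_ik_i|\delta_i|$. The function $k\operatorname{artanh}(s/k)$ decreases in $k>s$. Therefore
$$k_i|\delta_i|\le k_N\sum_{l\ge1}\operatorname{artanh}e^{-l\varepsilon}\le\frac{\pi^2k_N}{8\varepsilon}.\qquad∎$$

Thus $w_N\to w_\infty$ uniformly. By Lemma 1(c) and interpolation, all derivatives converge uniformly, and $u_N\to u_\infty$ in $L^1$ and in every $H^s$. The limit solves (1) and obeys Lemma 1(c).

### 2.3. Statistical moments and conservation integrals

For separated solitons $\int u^pdx$ equals $S_p=2^pB(p,\tfrac12)\sum_jk_j^{2p-1}$, where $B$ is the beta function. The relative moment $M_p(t)/M_p(\infty)$ of [2] and its plateau value are
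$$R_p(t)=\frac1{S_p}\int u^pdx,\qquad r_p=\frac p{2^{p-1}} .$$
The conservation integrals [11], evaluated on separated solitons as in [2, 3], read
$$\int\Big(u^n-\frac{n(n-1)(n-2)}{12}\,u^{n-3}u_x^2+\dots\Big)dx=r_nS_n. \tag{4}$$
The dots are absent for $n\le3$. For $n\ge4$ they denote nonlinear monomials with at least four derivatives in total. The displayed coefficient is forced by conservation. Indeed, the terms with three derivatives in $\frac d{dt}\int(f(u)-\beta(u)u_x^2)\,dx$ add up to $\int(6\beta-f'''/2)\,u_x^3\,dx$.

The Lieb–Thirring inequality [12] states that the negative eigenvalues $E_j$ of $-\partial_x^2-V$ satisfy $\sum|E_j|^{3/2}\le\frac3{16}\int V_+^2dx$. For $V=u-\lambda$ it gives
$$D(\lambda):=\int(u-\lambda)_+^2dx-\frac{16}3\sum_j(k_j^2-\lambda)_+^{3/2}\ge0 .$$
Integrating in $\lambda$, as in the argument of Aizenman and Lieb [13], we obtain for real $p>2$
$$S_p\,(R_p-r_p)=\frac{p(p-1)(p-2)}2\int_0^2\lambda^{p-3}D(\lambda)\,d\lambda\ \ge0. \tag{5}$$
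So $r_p$ is a lower bound, and the question is when it is approached.

## 3. Synchronous collisions of a large number of KdV solitons

### 3.1. The general picture

Consider finite spectra depending on a parameter $\varepsilon\to0$. Assume that, for a fixed $c>0$,
$$k_{j+1}\le e^{-c\varepsilon}k_j,\qquad \varepsilon\sum_j\delta_{k_j}\to\rho(k)\,dk\ \text{ vaguely on }(0,1],\qquad\rho\ne0. \tag{6}$$
The first condition implies that $\rho(k)\le1/(ck)$ and that $\varepsilon\sum k_j^a\to\int k^a\rho\,dk$ for every $a>0$.

We use the variables $X=\varepsilon x$, $T=\varepsilon t$ and write $u^\varepsilon(X,T)=u(x,t)$. Define
$$L(\lambda)=2\int_{\sqrt\lambda}^1\frac{\rho(k)\,dk}{\sqrt{k^2-\lambda}},\qquad \lambda_0=(\max\operatorname{supp}\rho)^2. \tag{7}$$
The function $L$ is continuous, positive on $(0,\lambda_0)$, and $O(\lambda^{-1/2})$.

**Theorem 1.** *Assume (6) and fix a real $T$. The following are equivalent:*

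*(i) $R_p(T/\varepsilon)\to r_p$ for one real $p>2$;*

*(ii) $R_p(T/\varepsilon)\to r_p$ for all real $p\ge1$;*

*(iii) the function $L(\lambda)+12|T|\lambda$ is nonincreasing on $(0,\lambda_0)$.*

*If they hold, then $u^\varepsilon(\cdot,T)\to U(\cdot,T)$ in $L^p$ for $1\le p<\infty$, where $U$ is the single hump with the level sets*
$$\{U>\lambda\}=\{X:\ |X-6\lambda T|<L(\lambda)/2\} \tag{8}$$
*up to null sets. If they fail, then $\liminf R_p(T/\varepsilon)>r_p$ for every $p>2$.*

Thus a plateau at the level $r_p$ either does not occur, or occupies exactly the interval
$$|T|\le T_*=\tfrac1{12}\operatorname*{ess\,inf}_{(0,\lambda_0)}\,(-L').$$
For example, equally spaced $k_j$ ($\rho=1$) give $U(X,0)=\operatorname{sech}^2X$ and $T_*=\sqrt3/8$. Equally spaced amplitudes ($\rho=2k$) give a parabola and $T_*=1/6$.

If $\rho$ vanishes near $k=0$, then $L$ increases near $\lambda=0$. In this case the level $r_p$ is not reached even at $T=0$, however many solitons collide.

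### 3.2. Proof of the criterion

Put $\varphi(k,v)=\frac k\pi(v-k^2)^{-1/2}$ for $0<k<\sqrt v$, and $\varphi=0$ otherwise. We use four elementary integrals:
$$\int\frac{2s\,\varphi(s,v)}{k^2-s^2}\,ds=\frac k{\sqrt{k^2-v}}-1\quad(k^2>v),\qquad 2\int J(k,s)\,\varphi(s,v)\,ds=k-\sqrt{(k^2-v)_+}, \tag{9}$$
$$2\int_{\sqrt\lambda}^\infty\frac{\varphi(k,v)\,dk}{\sqrt{k^2-\lambda}}=\mathbf 1_{v>\lambda},\qquad \int k^{2p-1}\varphi(k,v)\,dk=\frac{v^p}{2pB(p,\frac12)}. \tag{10}$$
The second formula in (9) follows from the first by integration in $k$ and passage to boundary values.

**Step 1. The limiting magnetization.** By Lemma 1(a,b), the measures $\varepsilon\sum m_j\delta_{k_j}$, tested against a fixed function, are Lipschitz in $X$ uniformly in $\varepsilon$. Along a subsequence they therefore converge, for every $X$, to $m(k;X)\rho(k)\,dk$ with $|m|\le1$. Put
$$h(k;X)=kX-4k^3T-\int J(k,s)\,m(s;X)\rho(s)\,ds. \tag{11}$$
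In the variable $\ln k$ the integral is a convolution of an integrable function with a bounded one. So it is continuous in $k$, and bounded uniformly in $k$ and $X$. We claim that
$$m\,h=|h|\quad\text{for $\rho$-almost every }k. \tag{12}$$
This is the variational condition of [4].

Conditioning on all spins except $\sigma_j$ gives $m_j=\mathbb E\tanh H_j$, where $H_j=\xi_j-\sum_{i\ne j}J_{ij}\sigma_i$. By (6), $J_{ij}\le\operatorname{artanh}e^{-c\varepsilon|i-j|}$. Hence the terms of $\varepsilon H_j$ with $|\ln(k_i/k_j)|$ very small or very large contribute little, uniformly in $\varepsilon$.

It follows that $\varepsilon\,\mathbb EH_j-h(k_j;X)\to0$ uniformly for $k_j$ in compact subsets of $(0,1]$. By Lemma 1(a), $\operatorname{Var}(\varepsilon H_j)\le\varepsilon^2\sum_{i\neq j}J_{ij}^2=O(\varepsilon)$. So $m_j\to\operatorname{sign}h$ wherever $h\ne0$, which proves (12).

**Step 2. A formula for single humps.** Let $Z(\lambda)$, $0<\lambda<\lambda_0$, be nested closed intervals with lengths $L(\lambda)$ and centres $X_c(\lambda)$. Let $\nu_Y$, $Y\in\mathbb R$, be probability measures such that $\nu_Y((\lambda,\infty))=\mathbf 1_{Z(\lambda)}(Y)$ for almost every $Y$. We write $\nu_Y[\cdot]$ for the average over the variable $v$. Suppose that
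$$m(k;X)\rho(k)=\int\operatorname{sign}(X-Y)\,\nu_Y[\varphi(k,v)]\,dY. \tag{13}$$
Insert (13) into (11), and use (9) together with
$$k-\sqrt{(k^2-v)_+}=\int_0^{k^2}\frac{\mathbf 1_{v>\lambda}\,d\lambda}{2\sqrt{k^2-\lambda}} .$$
If $X\in Z(k^2)$ and $\lambda<k^2$, then $\int_{Z(\lambda)}\operatorname{sign}(X-Y)\,dY=2(X-X_c(\lambda))$. Therefore
$$h(k;X)=\int_0^{k^2}\frac{X_c(\lambda)-6\lambda T}{2\sqrt{k^2-\lambda}}\,d\lambda\qquad\text{for }X\in Z(k^2). \tag{14}$$

**Step 3. (i) implies (iii).** The functions $\varepsilon D(\lambda)$ are nonnegative and uniformly bounded. So by (5), condition (i) for one $p>2$ implies (i) for $p=3$. Then (4) gives
$$\varepsilon\int u_x^2\,dx\to0. \tag{15}$$
Pass to a further subsequence along which $u^\varepsilon(\cdot,T)$ generates a Young measure $\nu_Y$ on $[0,2]$.

Let $k\ge2$ and $\zeta=\sqrt{k^2-u}$. We have $1/G=y_++y_-$, where $y_\pm>0$ are the moduli of the logarithmic derivatives of the two Jost solutions. They satisfy $\pm y_\pm'+y_\pm^2=\zeta^2$, that is,
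$$\pm(y_\pm-\zeta)'+(y_\pm+\zeta)(y_\pm-\zeta)=\mp\zeta' .$$
Multiplying by $y_\pm-\zeta$ and integrating gives $\|y_\pm-\zeta\|_2\le C\|u_x\|_2$. Since $G$ is bounded, (15) yields $\varepsilon\int(2kG-k/\zeta)^2dx\to0$.

Now integrate Lemma 1(b) over $X_1<X<X_2$ and use Lemma 1(a). Writing $[f]$ for the increment of $f$ between $X_1$ and $X_2$, we get
$$\int\frac{s\,[m](s)\,\rho(s)}{k^2-s^2}\,ds=\int_{X_1}^{X_2}\nu_Y\Big[\frac k{\sqrt{k^2-v}}-1\Big]dY .$$
A finite measure is determined by its Stieltjes transform. Hence (9) gives
$$[m]\,\rho=2\int_{X_1}^{X_2}\nu_Y[\varphi(k,v)]\,dY,\qquad [h]=\int_{X_1}^{X_2}\nu_Y\Big[\sqrt{(k^2-v)_+}\Big]dY. \tag{16}$$

By (11), $h\to\pm\infty$ as $X\to\pm\infty$, and so $m\to\pm1$ by (12). Then (16) implies both (13) and $\rho(k)=\int\nu_Y[\varphi(k,v)]\,dY$. By (7) and (10),
$$\int\nu_Y((\lambda,\infty))\,dY=L(\lambda). \tag{17}$$
Since $L$ is continuous, for each $\lambda>0$ we have $\nu_Y(\{\lambda\})=0$ for almost every $Y$.

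Fix $\lambda=k^2<\lambda_0$. By (16), $h(k;\cdot)$ is continuous and nondecreasing, so its zero set is a compact interval $Z(\lambda)$. We compare the two regions.

- On $Z(\lambda)$, the second formula in (16) gives $\nu_Y([0,\lambda))=0$. Hence $\nu_Y((\lambda,\infty))=1$ almost everywhere there.
- If $X_1<X_2$ lie on the same side of $Z(\lambda)$, then $h(s;X_1)$ and $h(s;X_2)$ have the same sign for $s$ near $k$. By (12), $[m]\rho=0$ for almost all such $s$. The first formula in (16) then gives $\nu_Y((\lambda,\infty))=0$ almost everywhere on $(X_1,X_2)$.

Thus $\nu_Y((\lambda,\infty))=\mathbf 1_{Z(\lambda)}(Y)$. By (17) the intervals have lengths $L(\lambda)>0$, and they are nested. So Step 2 applies, and the integral in (14) vanishes for all $k^2<\lambda_0$.

The Abel transform is injective, so $X_c(\lambda)=6\lambda T$ almost everywhere. Nestedness then says that the continuous functions $L(\lambda)\pm12T\lambda$ are both nonincreasing. This is (iii).

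**Step 4. (iii) implies (ii).** Under (iii) the intervals $Z(\lambda)$ given by the closure of (8) are nested, and they define $U$. By (10), the function $\int\varphi(k,U(Y))\,dY$ has the same Abel transform (7) as $\rho$, so it equals $\rho$.

Define $m^0$ by (13) with $\nu_Y=\delta_{U(Y)}$, and define $h^0$ from $m^0$ by (11). Then $|m^0|\le1$, with $m^0=1$ to the right of $Z(k^2)$ and $m^0=-1$ to its left. Also $h^0=0$ on $Z(k^2)$ by (14), and $\partial_Xh^0\ge0$ by (9). So $m^0$ satisfies (12).

Let $m$ be any limit from Step 1. Condition (12) for both functions gives $(m-m^0)(h-h^0)\ge0$. Integrate this against $k\rho(k)\,dk$; the factor $k$ makes the integral converge at zero. In terms of $y=\ln k$ and $\gamma(y)=k^{3/2}(m-m^0)\rho\in L^2(dy)$, the result is
$$\iint\cosh\frac{y-y'}2\;\operatorname{artanh}e^{-|y-y'|}\;\gamma(y)\gamma(y')\,dy\,dy'\le0 .$$
The kernel equals $\sum_{l\text{ odd}}(2l)^{-1}\big(e^{-(l-1/2)|y-y'|}+e^{-(l+1/2)|y-y'|}\big)$, and its Fourier transform is strictly positive. Hence $m=m^0$, and the whole family converges.

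By (10),
$$\varepsilon w\to2\int km^0\rho\,dk=\tfrac12\int\operatorname{sign}(X-Y)\,U(Y)\,dY ,$$
so $u^\varepsilon\to U$ weakly. Formula (10) also gives $\varepsilon r_pS_p\to\int U^pdX$ for all $p\ge1$. For $p=1,2$ the left side equals $\int(u^\varepsilon)^pdX$ by (4). The convergence is therefore strong in $L^2$ and, by positivity, in $L^1$. Since $u^\varepsilon\le2$, it is strong in every $L^p$ with $p<\infty$, which gives (ii).

Clearly (ii) implies (i). The last assertion of the theorem follows from (5) and Step 3 applied to subsequences. ∎

### 3.3. Duration of the plateau for the geometric progression

Take the spectrum (3) with $N\varepsilon\to a\in(0,\infty]$. Then $\rho=1/k$ on $(e^{-a},1)$, and $\rho=0$ elsewhere. For finite $a$, condition (iii) fails for every $T$.

For $a=\infty$, formula (7) gives $L=2\lambda^{-1/2}\arccos\sqrt\lambda$. The focused wave $U_0=U(\cdot,0)$ is therefore
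$$U_0=\cos^2\theta,\qquad X=\frac\theta{\cos\theta},\qquad|\theta|<\frac\pi2. \tag{18}$$
By (8), it evolves according to the Hopf equation $U_T+6UU_X=0$.

Put $\omega=\cos\theta+\theta\sin\theta$. For $\lambda=\cos^2\theta$ and $\theta>0$,
$$\ell(\lambda):=-L'(\lambda)=\frac{\omega}{\sin\theta\cos^3\theta},\qquad\frac{d\ell}{d\theta}=\frac{3+3\theta\tan\theta-\cot^2\theta}{\cos^3\theta}.$$
The last numerator increases from $-\infty$ to $+\infty$. So $\ell$ has a unique minimum, which is nondegenerate and lies at $\theta\approx0.477$.

**Corollary.** *Let $p>2$. In this limit $R_p(T/\varepsilon)\to p/2^{p-1}$ if and only if $N\ln d\to\infty$ and*
$$|T|\le T_*=\tfrac1{12}\min\ell\approx0.2867 .$$

In the units of [2] the plateau is the interval
$$|t|\le\frac{2^{5/2}\,T_*}{d^{3/4}\ln d}\approx\frac{1.62}{\ln d}. \tag{19}$$

### 3.4. Analytical estimates for the statistical moments

**Theorem 2.** *Take the spectrum (3), an integer $n\ge3$, and $0\le T_1<T_*$. As $\varepsilon\to0$, uniformly in $|T|\le T_1$ and $1/\varepsilon\le N\le\infty$,*
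$$R_n(T/\varepsilon)=\frac n{2^{n-1}}\Big[1+\alpha_n(T)\,\varepsilon^2+O\big(\varepsilon^4+d^{-N/2}\big)\Big], \tag{20}$$
*where*
$$\alpha_n(T)=\frac{(n-1)(n-2)(2n-1)}{6B(n,\frac12)}\int_0^1\frac{\lambda^{n-3}\,\ell(\lambda)}{\ell(\lambda)^2-144T^2}\,d\lambda. \tag{21}$$

The coefficient $\alpha_n$ is positive, even and strictly convex in $T$. It diverges like $(T_*-|T|)^{-1/2}$, because the minimum of $\ell$ is nondegenerate. To this order the plateau is a shallow well with its bottom at the instant of focusing.

The main ingredient is the following statement, proved in the Appendix.

**Proposition.** *For every integer $s\ge0$, $\ \|u_\infty^\varepsilon(\cdot,0)-U_0\|_{H^s}\le C_s\varepsilon^2$.*

*Proof of Theorem 2.* First let $N=\infty$. For $|T|\le T_1$ the Hopf solution $U$ is bounded in every $H^s$. The difference $z=u_\infty^\varepsilon-U$ satisfies
$$z_T+6(Uz)_X+6zz_X+\varepsilon^2z_{XXX}=-\varepsilon^2U_{XXX}.$$
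The term with $z_{XXX}$ is skew-symmetric. For $s\ge2$ the standard energy estimate (see, e.g., [14]) gives
$$\Big|\frac d{dT}\|z\|_{H^s}\Big|\le C\big(1+\|z\|_{H^s}\big)\|z\|_{H^s}+C\varepsilon^2 .$$
By the Proposition and Gronwall's inequality, $\|z\|_{H^s}\le C\varepsilon^2$ for $|T|\le T_1$.

In the variable $X$ each derivative in (4) carries a factor $\varepsilon$. Therefore
$$\int(u_\infty^\varepsilon)^ndX=\varepsilon r_nS_n+\varepsilon^2\,\frac{n(n-1)(n-2)}{12}\int U^{n-3}U_X^2\,dX+O(\varepsilon^4).$$
Summing the geometric series gives $\varepsilon r_nS_n=2nB(n,\frac12)/(2n-1)+O(\varepsilon^2)$. On the two slopes of the hump (8) we have $|dX/d\lambda|=\ell/2\mp6T$, so
$$\int U^{n-3}U_X^2\,dX=4\int_0^1\frac{\lambda^{n-3}\ell}{\ell^2-144T^2}\,d\lambda .$$
This proves (20) and (21) for $N=\infty$.

For finite $N$, put $V=\varepsilon(w_N-w_\infty)$, so that $V_X=u_N^\varepsilon-u_\infty^\varepsilon$. By Lemma 2, $\|V\|_\infty\le5k_N$. We also have $\|u_N^\varepsilon\|_2\le\|u^\varepsilon_\infty\|_2$ by (4), and $\|U_X\|_1=2$. Hence
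$$\|V_X\|_2^2\le-2\int(U+z)V_X\,dX\le4\|V\|_\infty+C\varepsilon^2\|V_X\|_2 ,$$
and so $\|V_X\|_2^2\le C(k_N+\varepsilon^4)$. Next,
$$\int\big[(u_N^\varepsilon)^n-(u_\infty^\varepsilon)^n\big]dX=-n\int V\,\partial_X(u_\infty^\varepsilon)^{n-1}dX+O(\|V_X\|_2^2)=O(k_N+\varepsilon^4).$$
Here the Cauchy–Schwarz inequality bounds $\int(u^\varepsilon_\infty)^{n-2}|\partial_Xu^\varepsilon_\infty|\,dX$, because $n\ge3$. Finally, $k_N=O(d^{-N/2})$, and the relative change of $S_n$ is smaller still. ∎

At $T=0$, an integration by parts turns (21) into
$$\alpha_n(0)=\frac{(n-1)(n-2)}{3B(n,\frac12)}\int_0^{\pi/2}\frac{\cos^{2n+1}\theta}{\omega^2}\,d\theta .$$
Table 1 lists these coefficients, evaluated by hand quadrature, next to the deviations from $n/2^{n-1}$ computed in [2].

**Table 1.** The correction at $t=0$ for $d=1.1$.

| $n$ | $\alpha_n(0)$ | $\alpha_n(0)\,\varepsilon^2$ | deviation in [2] ($N=50$) |
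|---|---|---|---|
| 3 | 0.259 | 0.06% | 0.08% |
| 4 | 0.818 | 0.19% | 0.22% |
| 5 | 1.69 | 0.38% | 0.42% |
| 6 | 2.89 | 0.66% | 0.72% |
| 7 | 4.42 | 1.00% | 1.1% |

The correction accounts for most of the reported deviation. The comparison is only illustrative, since the remainder bound in (20) is too coarse at $N=50$.

The rest is plausibly a finite-$N$ effect, by the following argument, which is heuristic and not proved. The missing small solitons leave a spectral gap, which should produce a ripple of amplitude $d^{-N}$ and wavenumber $2\sqrt U$. For $n=3$ such a ripple would add $\frac{25}8d^{-2N}\approx0.02\%$.

### 3.5. The state of critical density

The plateau was associated in [2] with the critical density $\langle k^3\rangle/(3\langle k\rangle^2)$ of a soliton gas [15], where the brackets denote spectral averages. Theorem 1 makes this association exact in a local sense.

On the plateau $\nu_X=\delta_{U(X,T)}$, so the local variance of the field vanishes. By (16), the local density of states $\frac12\partial_X(m\rho)$ equals $\varphi(k,U)$, which is that of a genus-zero soliton condensate [16]. Its integral over $k$ is $\sqrt U/\pi$. By (10), the critical density calculated with this distribution is also $\sqrt U/\pi$. The colliding solitons therefore have the critical density at every point of the hump, although that density varies from point to point.

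## 4. Conclusions

The reduction of the moments by the factor $p/2^{p-1}$ in a synchronous collision is equivalent to one monotonicity condition on the Abel transform of the spectral density. The condition is the same for all $p>2$. It fixes both the focused wave and the duration of the plateau.

For the geometric progression of amplitudes, the focused wave is (18) and the plateau is the interval (19). Inside this interval the moments are given by (20), which includes the leading correction $\frac14\alpha_n(T)(\ln d)^2$.

Two questions are left open. Outside the plateau the moments are shown to exceed the limiting value, but their limiting curves are not calculated. The dependence of the remainder in (20) on $N$ is also probably not optimal.

## Appendix A. The focused wave for an infinite number of solitons

Here we prove the Proposition. Primes denote derivatives, and the constants do not depend on $\varepsilon$.

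**A.1. Shabat's equation.** Let $\tilde w$ be the synchronous solution with the spectrum $k_2,\dots,k_N$. The Darboux transformation that adds the largest soliton gives
$$(w_N+\tilde w)_x+\tfrac12(w_N-\tilde w)^2=2k_1^2 .$$
At $t=0$ we have $\tilde w(x)=e^{-\varepsilon}w_{N-1}(e^{-\varepsilon}x)$. Let $N\to\infty$ and put $W(X)=\varepsilon w_\infty(X/\varepsilon,0)$. For any function $V$ write
$$V_\pm(X)=e^{\pm\varepsilon/2}V(e^{\pm\varepsilon/2}X),\qquad \Delta V=\frac{V_+-V_-}{2\varepsilon}.$$
After rescaling the argument by $e^{\varepsilon/2}$ we obtain a symmetric form of the equation of [5]:
$$\mathcal P(W):=\tfrac12(W_++W_-)'+(\Delta W)^2-1=0. \tag{22}$$
The function $W$ is odd and increasing, and $W(\infty)=\varepsilon/\sinh(\varepsilon/2)$. By Lemma 1(c), $|W''|\le C/\varepsilon$ and $\|W'\|_{H^l}\le C_l\varepsilon^{-l}$.

**A.2. An approximate solution.** Let $\mathcal S$ be the class of smooth functions with $V^{(l)}=O((1+|X|)^{-l-1/2})$ for all $l\ge1$. It is an algebra, and it is preserved by $\partial_X$, by $\Lambda=1+X\partial_X$, and by the average $V\mapsto\int_0^1V(yX)\,dy$. It contains every smooth function of $\theta\in[-\pi/2,\pi/2]$, where $\theta(X)$ is defined by (18).

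Since $V_\pm=e^{\pm\varepsilon\Lambda/2}V$, the operator $\mathcal P$ expands in even powers of $\varepsilon$. The leading equation is $W_0'+(\Lambda W_0/2)^2=1$. It is solved by $W_0=2\sin\theta-\theta\cos\theta$, for which $W_0'=U_0$ and $\Lambda W_0/2=\sin\theta$.

At the order $\varepsilon^{2i}$ we must solve
$$W_i'+\sin\theta\,\Lambda W_i\equiv\cos\theta\,\frac{dW_i}{d\theta}+\sin\theta\,W_i=f_i ,$$
where $f_i\in\mathcal S$ is even and is determined by the preceding terms. The solution $W_i=\theta\int_0^1(f_i/\omega)(yX)\,dy$ is odd and belongs to $\mathcal S$.

Fix an integer $b\ge2$ and put $W^a=\sum_{i=0}^{3b}\varepsilon^{2i}W_i$. By Taylor's formula the residual $r=\mathcal P(W^a)$ satisfies $\sup|r|\le C\varepsilon^{6b+2}$.

**A.3. The energy estimate.** Put
$$V=W-W^a,\qquad g=\tfrac12(V_++V_-),\qquad F=\Delta W^a+\tfrac12\Delta V .$$
Subtracting the equations for $W$ and $W^a$ gives the exact relation
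$$g'+F\,\frac{V_+-V_-}\varepsilon=-r. \tag{23}$$
At $X=0$ it reads $V'(0)\cosh\varepsilon=-r(0)$.

Put $\eta=\varepsilon^{2b}$. Let $X_1\le\varepsilon^{-b}$ be the largest number such that $|V'|\le\eta$ on $[0,X_1]$. Since $|V'(0)|\le\eta/2$ and $|V''|\le C/\varepsilon$, we have $X_1\ge c_1\eta\varepsilon$. We show that $X_1=\varepsilon^{-b}$.

On $[0,X_2]$, where $X_2=e^{-\varepsilon/2}X_1$,
$$|F-\sin\theta|+X\,|(F-\sin\theta)'|\le C\varepsilon^2\min(X,1)+C\eta X/\varepsilon\le C\varepsilon\min(X,1).$$
The function $\sin\theta$ increases with $X$ and is comparable to $\min(X,1)$. Hence, for small $\varepsilon$,
$$F\ge c_2\min(X,1),\qquad XF'\ge-F/4 .$$

Multiply (23) by $X^{-1/2}g/F$ and integrate over $[0,X_2]$. In the first term we integrate by parts. The boundary term vanishes at $0$ and is nonnegative at $X_2$, so
$$\int_0^{X_2}\frac{(g^2)'}{2X^{1/2}F}\,dX\ge\int_0^{X_2}\frac{g^2\,(F/2+XF')}{2X^{3/2}F^2}\,dX\ge\frac18\int_0^{X_2}\frac{g^2}{X^{3/2}F}\,dX .$$
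In the second term we rescale $X$:
$$\int_0^{X_2}\frac{V_+^2-V_-^2}{2\varepsilon X^{1/2}}\,dX\ge\frac{\sinh(3\varepsilon/4)}\varepsilon\int_0^{X_1}\frac{V^2}{X^{1/2}}\,dX .$$
On the right-hand side we use
$$\frac{|gr|}{X^{1/2}F}\le\frac{g^2}{8X^{3/2}F}+\frac{2X^{1/2}r^2}F .$$
Combining the three bounds gives
$$\int_0^{X_1}V^2dX\le CX_1^{1/2}\sup r^2\int_0^{X_2}\frac{X^{1/2}}F\,dX\le C\varepsilon^{10b+4}. \tag{24}$$

Suppose that $X_1<\varepsilon^{-b}$. Then $|V'(X_1)|=\eta$, so $|V'|\ge\eta/2$ on a subinterval of $[0,X_1]$ of length comparable to $\eta\varepsilon$. This forces
$$\int_0^{X_1}V^2dX\ge c_3\,\eta^2(\eta\varepsilon)^3=c_3\,\varepsilon^{10b+3},$$
which contradicts (24) for small $\varepsilon$. Hence $|V'|\le\varepsilon^{2b}$ and $|V|\le\varepsilon^b$ for $|X|\le\varepsilon^{-b}$.

**A.4. The tails.** Letting $X\to\infty$ in $\mathcal P(W^a)=r$ gives $W^a(\infty)=W(\infty)+O(\varepsilon^{6b+2})$. Since the $W_i$ belong to $\mathcal S$, the variation of $W^a$ on $X\ge\varepsilon^{-b}$ is $O(\varepsilon^{b/2})$. Since $W$ is monotone, its variation there equals $W(\infty)-W(\varepsilon^{-b})$, which is also $O(\varepsilon^{b/2})$.

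Thus $\|V'\|_1\le C\varepsilon^{b/2}$, and $\|V'\|_2\le C\varepsilon^{b/4}$ because $V'$ is bounded. By interpolation,
$$\|V'\|_{H^s}\le\|V'\|_2^{1/2}\,\|V'\|_{H^{2s}}^{1/2}\le C\varepsilon^{b/8-s}.$$
Choose $b=8s+16$. Since $\|(W^a)'-U_0\|_{H^s}\le C\varepsilon^2$, the Proposition follows. ∎
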